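# Unsolvable Examples of Takeuchi's Recursion

Claude

*Autonomous unpublished manuscript*

> *Abstract.* Knuth asked whether the generalized Takeuchi recurrence always has a total solution when its auxiliary function is less than the largest argument. We show that the answer is no, even for a linear auxiliary function. Moreover, no arithmetical criterion can replace his: for piecewise linear functions that obey his condition, solvability is $\Sigma^1_1$-complete and termination is $\Pi^0_2$-complete. We also determine the exact running time of Gabriel's TAK benchmark.

Takeuchi's triple recursion [15] belongs to a family considered by Vardi [16] and Knuth [7]. Given an auxiliary function $h:\mathbb Z^3\to\mathbb Z$, we write

$$v(x,y,z)=\textbf{if }x\le y\textbf{ then }h(x,y,z)\textbf{ else }v\bigl(v(x-1,y,z),\,v(y-1,z,x),\,v(z-1,x,y)\bigr).\tag{1}$$

The choice $h=y$ gives Takeuchi's function, and $h=z$ gives the Lisp benchmark TAK of Gabriel [5]. We can ask whether (1) *terminates* when it is expanded with all arguments evaluated. We can also ask the weaker question of whether it has a *solution*, meaning a total function $v:\mathbb Z^3\to\mathbb Z$ that satisfies it. The second question arises whenever a recursive equation is offered to a theorem prover as an axiom. Manolios and Moore [10] showed that tail-recursive equations always have solutions, and Cowles [4] extended this to many primitive recursive equations.

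Knuth [7, §3] proved that (1) has a solution when $h$ is boolean, and he constructed an $h\le\max(x,y,z)$ for which it has none. His Open Problem 3 asks whether the strict inequality

$$h(x,y,z)<\max(x,y,z)\tag{2}$$

guarantees a solution. His other three numbered problems have received attention. Cowles [3] supplied the machine proof requested in the first, Prellberg [13] studied the asymptotics requested in the second, and Bailey, Caldwell, and Cowles answered the fourth in the negative (see Ishiu and Kikuchi [6]). We know of no earlier work on the third. Knuth also recorded that the order of growth of TAK's running time was unknown.

This paper settles both questions. Section 2 shows that (2) is not enough, and that it cannot be repaired by pushing $h$ far below the maximum or by keeping $h$ within a large constant of it. The main result, Theorem 4 in Section 3, shows that the solvability of (1) is as hard as the solvability of arbitrary computable recursion equations. Section 4 analyzes TAK and can be read directly after Section 1.

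**1. Inner and outer calls.** Call a triple $p=(x,y,z)$ a *leaf* if $x\le y$ and a *node* otherwise. The *children* of a node are

$$p_1=(x-1,y,z),\qquad p_2=(y-1,z,x),\qquad p_3=(z-1,x,y),$$

and its *outer call* is the triple $\bigl(v(p_1),v(p_2),v(p_3)\bigr)$. By attaching children repeatedly we obtain the *tree* of $p$, which does not depend on $h$. As in [7], let $V(p)$ be the number of nodes in this tree. The *base* of $(x,y,z)$ is $\min(x+1,y,z)$.

**Lemma 1.** *All triples in the tree of $p$ have the same base, and the tree is finite.*

*Proof.* A node $(x,y,z)$ has base $\min(x,y,z)$ because $x>y$, and this is also the base of each child. The sum of the coordinates drops by 1 from parent to child, and it is at least $3\beta-1$ in a triple of base $\beta$. ∎

There is a good reason to hope that (2) implies solvability.

**Lemma 2.** *If $h$ satisfies (2) and $L$ is any integer, there is a total function that satisfies (1) at every triple $p$ with $\max p\ge L$.*

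*Proof.* Put $v=h$ at the leaves, and put $v(p)=\max p-1$ at nodes with $\max p<L$. At the other nodes define $v(p)$ by (1), using induction on $\max p$ and then on $V(p)$, and proving at the same time that $v(p)<\max p$. The children have no larger maximum than $p$, so their values are less than $\max p$. Thus the outer call has a smaller maximum than $p$. Its value is therefore already defined and is less than $\max p$. ∎

So any finite number of instances of (1) can be satisfied. A counterexample must involve triples that recede to $-\infty$.

**2. Recurrences without solutions.** Our first example is linear on the leaves, which are the only places where $h$ matters.

**Theorem 1.** *The function $h(x,y,z)=z-|x-y|-1$ satisfies (2), but (1) has no solution.*

*Proof.* Let $v$ be a solution, so that $v(x,y,z)=x-y+z-1$ when $x\le y$. We claim first that

$$v(x,y,y)<\min(x,y)\qquad\text{for all }x,y.\tag{3}$$

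If $x\le y$ the value is $x-1$. If $x>y$ we have

$$v(x,y,y)=v\bigl(v(x-1,y,y),\;x-2,\;2y-x-2\bigr).$$

By induction on $x$ the first argument is at most $y-1\le x-2$. Hence the outer call is a leaf, and its value is at most $2y-x-3<y$. This proves (3).

Now let $X(y)=v(y+1,y,y+2)$. The three children of this node are leaves, with values $y+1$, $y-3$, $y-1$. Replacing $y$ by $y+3$, we get

$$X(y+3)=v(y+4,y,y+2).$$

For $x\ge y+2$ the recurrence says that

$$v(x,y,y+2)=v\bigl(v(x-1,y,y+2),\;x-4,\;2y-x\bigr).$$

Let $Y=v\bigl(X(y),y-2,y-2\bigr)$, which is less than $\min\bigl(X(y),y-2\bigr)$ by (3). Then

$$\begin{aligned}
v(y+2,y,y+2)&=Y,\\
v(y+3,y,y+2)&=v(Y,\,y-1,\,y-3)=Y-3,\\
v(y+4,y,y+2)&=v(Y-3,\,y,\,y-4)=Y-8.
\end{aligned}$$

Therefore $X(y+3)<\min\bigl(X(y),y-2\bigr)$ for every $y$. It follows that $X(0)<X(-3n)<-3n$ for all $n\ge1$, which is impossible. ∎

No stronger upper bound on $h$ will help.

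**Theorem 2.** *For every function $\varphi:\mathbb Z^3\to\mathbb Z$ there is an $h\le\varphi$ such that (1) has no solution.*

*Proof.* Let $\psi(x,y,z)=\min\bigl(\varphi(x,y,z),x,y,z\bigr)-1$. We choose $y_0=0,y_1,y_2,\dots$ in turn. Writing $y=y_n$ and $y'=y_{n+1}$, we prescribe five values

$$\begin{gathered}
h(y+1,y+1,y)=y'+1,\qquad h(y,y,y+2)=y',\qquad h(y-1,y+2,y+1)=y'+3,\\
h(y,y,y+3)=h(y-1,y+3,y+1)=y',
\end{gathered}$$

where $y'$ is so small that $h\le\psi$ at these five leaves. In particular $y'<y$. The five leaves have base $y$, so the prescriptions for different $n$ do not conflict. Let $h=\psi$ everywhere else.

Suppose $v$ is a solution, and let $X_n=v(y_n+1,y_n,y_n+3)$. The first three values give $v(y+2,y+1,y)=X_{n+1}$. The last two then give

$$X_n=h(y',y',X_{n+1})<\min(y_{n+1},X_{n+1}).$$

Hence $X_0<y_n$ for all $n\ge1$, although $y_n\to-\infty$. ∎

In these two examples $h$ is sometimes far below the maximum. That is not essential.

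**Theorem 3.** *There is an $h$ with $\max(x,y,z)-7\le h(x,y,z)<\max(x,y,z)$ such that (1) has no solution.*

*Proof.* For each $n\ge0$, with $y=-4n$, put

$$\begin{gathered}
h(y+1,y+1,y)=y-1,\qquad h(y,y,y+2)=y-2,\qquad h(y-1,y+2,y+1)=y-4,\\
h(y,y,y+3)=h(y-1,y+3,y+1)=y-1,\\
h(y+2,y+2,y)=y-1,\qquad h(y-1,y+3,y+2)=y-4,\\
h(y-1,y-1,X)=y-2\quad(X\le y),\\
h(y-1,W,y-4)=W-3\quad(y\le W<3n+2).
\end{gathered}$$

The first coordinate of each of these leaves determines $n$, and the leaves are all distinct. Elsewhere let $h=\max(x,y,z)-1$. The stated bounds hold by inspection.

Suppose $v$ is a solution, and let $X_n=v(y+3,y+2,y)$. The first three lines of the definition give, in order,

$$v(y+2,y+1,y)=X_{n+1},\qquad v(y+1,y,y+3)=W,\qquad X_n=v(y-1,W,y-4),$$

where $W=h(y-1,y-1,X_{n+1})$. If $X_{n+1}\le y$, then $W=y-2$ and $X_n=X_{n+1}$. Otherwise $W=X_{n+1}-1\ge y$, and

$$X_n=\textbf{if }X_{n+1}<3(n+1)\textbf{ then }X_{n+1}-4\textbf{ else }X_{n+1}-2.\tag{4}$$

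In both cases $X_{n+1}\ge X_n$. Hence $X_{n+1}>-4n$ for all large $n$, and then (4) applies. But (4) says that the numbers $Z_n=X_n-3n$ satisfy $|Z_{n+1}|=|Z_n|-1$, and this cannot go on forever. ∎

**Open Problem 1.** What is the least constant that can replace 7 in Theorem 3? ∎

**3. The general problem.** Let us call a function *piecewise linear* if it is given by a finite program of **if**–**then**–**else** tests, where the tests are linear inequalities and congruences and the results are linear polynomials with rational coefficients. These are the functions definable in Presburger arithmetic, so (2) is decidable for them. They include the closed forms that [7] gives for Takeuchi's function and for TAK.

We shall embed arbitrary computations in (1). The difficulty is that a solution must be defined at *all* triples, so the computation must not cause a contradiction elsewhere. We therefore begin with a well-behaved background. Let $[y]=4\lfloor y/4\rfloor$, and define

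$$h_0(x,y,z)=\textbf{if }x<y\textbf{ then }[y]-4\textbf{ else if }y\le z\textbf{ then }[z]-8\textbf{ else }[x]-12.$$

This function satisfies (2), and its values are multiples of 4.

**Lemma 3.** *If $p$ is a node, then $q=\bigl(h_0(p_1),h_0(p_2),h_0(p_3)\bigr)$ is a leaf and $h_0(q)=h_0(p)$.*

*Proof.* Let $p=(x,y,z)$ with $x>y$. If $y\le z$, the first two coordinates of $q$ are $[z]-8<[z]-4$, so $h_0(q)=[z]-8$. If $y>z$, they are $[x-1]-12<[x]-8$, so $h_0(q)=[x]-12$. ∎

A *chain* consists of a set $F\subseteq\mathbb N=\{0,1,2,\dots\}$ of *final* states, a function $\sigma$ with $\sigma(s)>s$ for all $s\in\mathbb N\setminus F$, and a function $\Phi(s,u)$ that takes positive integer values for $s\in\mathbb N\setminus F$ and $u\ge1$. Its equation is

$$w(s)=\textbf{if }s\in F\textbf{ then }3\textbf{ else }\Phi\bigl(s,w(\sigma(s))\bigr),\tag{5}$$

to be solved in positive integers $w(s)$. (The constant 3 is merely what the background supplies.) The *orbit* of $s$ is $s,\sigma(s),\sigma(\sigma(s)),\dots$, stopping if it reaches $F$. We write

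$$y_s=-4s-2,\qquad a_s=-4s-3,\qquad Q_s=(y_s+1,y_s,y_s),\qquad P_s=(y_s+2,y_s,y_s).$$

**Lemma 4.** *For every chain there is an $h$ satisfying (2) with the following properties.*

(i) *The relation $v(P_s)=-4\bigl(s+w(s)\bigr)$ is a one-to-one correspondence between the solutions of (1) and those of (5).*

(ii) *The expansion of (1) terminates at $P_s$ if and only if the orbit of $s$ reaches $F$. It terminates at all triples if and only if all orbits reach $F$.*

(iii) *If $F$, $\sigma$, $\Phi$ are piecewise linear, then so is $h$, and $h$ can be found effectively from them.*

*Proof.* For each $s\notin F$, writing $y=y_s$ and $y'=y_{\sigma(s)}$, we give values to five *control leaves*,

$$\begin{gathered}
h(y,y,y)=y'+2,\qquad h(y-1,y,y+1)=h(y-1,y+1,y)=y',\\
h(y-1,y,y+2)=h(y-1,y+2,y)=a_s,
\end{gathered}$$

and to infinitely many *return leaves*,

$$h\bigl(-4(\sigma(s)+u),\,a_s,\,a_s\bigr)=-4\bigl(s+\Phi(s,u)\bigr)\qquad(u\ge1).$$

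Everywhere else let $h=h_0$. Control leaves have base $\equiv2$ and return leaves have base $\equiv1\pmod4$, and no leaf is assigned twice. Condition (2) holds because $y'\le y-4$ and $-4(s+1)<a_s$. Property (iii) is clear.

Call the nodes $P_s$ and $Q_s$ *active* when $s\notin F$. The recurrence at these nodes reads

$$v(Q_s)=v(P_{\sigma(s)}),\qquad v(P_s)=v\bigl(v(Q_s),a_s,a_s\bigr).\tag{6}$$

A triple $(i,j,k)$ can be a child only of $(i+1,j,k)$, $(k,i+1,j)$, or $(j,k,i+1)$. Applying this to the five control leaves, we find that *a control leaf is a child only of an active node*.

Call a triple *quiet* if its tree contains no control leaf and no return leaf. A leaf whose coordinates are all multiples of 4 is quiet, since every control or return leaf has a coordinate that is not. Hence Lemma 3 and induction on $V(p)$ show that the expansion at a quiet triple $p$ terminates with value $h_0(p)$. In particular every solution has $v(p)=h_0(p)$ there. We need three kinds of quiet triples.

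(a) *Triples whose coordinates are all multiples of 4.* Leaves were just discussed. A node of this kind has base $\equiv0\pmod 4$, so Lemma 1 applies.

(b) *The triples $(x,a,a)$ with $a=a_s$ and $x\ge a$.* The leaves in their trees are $(a,a,a)$, $(a-1,a,x')$, and $(a-1,x',a)$ with $x'>a$. These have the wrong base for control leaves and the wrong shape for return leaves.

(c) *The triples $P_s$ with $s\in F$.* Their base is $y_s\equiv2\pmod 4$, and no control leaf has this particular base.

In cases (b) and (c) the value of $h_0$ is $-4(s+3)$.

Now let $v$ be a solution of (1). For every integer $X$, the value $v(X,a_s,a_s)$ is a multiple of 4 less than $a_s$. This follows from (b) when $X\ge a_s$, and from the definition of $h$ when $X<a_s$. By (6) and (c), we can therefore write $v(P_s)=-4\bigl(s+w(s)\bigr)$ with $w(s)$ a positive integer, for every $s$, and $w(s)=3$ when $s\in F$. Consequently the outer call of an active $P_s$ is the return leaf with $u=w(\sigma(s))$. So $w$ satisfies (5).

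Conversely, let $w$ satisfy (5). Put $v=h$ at the leaves, and put

$$v(P_s)=-4\bigl(s+w(s)\bigr),\qquad v(Q_s)=-4\bigl(\sigma(s)+w(\sigma(s))\bigr)$$

at the active nodes. At every other node, by induction on $V(p)$, put

$$v(p)=h_0\bigl(v(p_1),v(p_2),v(p_3)\bigr).$$

The tree of a quiet triple contains no active node, so Lemma 3 shows that $v=h_0$ on quiet triples. An inactive node has no control leaf as a child. Hence the values of its children are multiples of 4, its outer call is quiet by (a), and (1) holds there. At the active nodes, (6) follows from (5) and (c). Thus $v$ is a solution. Each step in its definition was forced by $w$, so (i) is proved.

Finally, the expansion of an active $P_s$ calls $Q_s$, which calls $P_{\sigma(s)}$. It cannot terminate unless the orbit of $s$ reaches $F$. If the orbit does reach $F$, then $Q_s$ and $P_s$ terminate, by (c) and induction on the length of the orbit, because the outer call of $P_s$ is a return leaf. If all active nodes terminate, then so do all other nodes, by induction on $V(p)$, because their outer calls are quiet. This proves (ii). ∎

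It remains to program a chain. We use three standard facts [14]:

- The set of programs that halt on all inputs is $\Pi^0_2$-complete.
- The set of primitive recursive trees that have an infinite path is $\Sigma^1_1$-complete. Here a tree is a set of finite sequences of natural numbers that is closed under prefixes.
- Some primitive recursive tree has infinite paths but no hyperarithmetical one.

The last two are due to Kleene. The coding of counters by prime exponents below comes from Minsky [12] and Conway [2]. Part (a) of the next theorem is an analog of results of Kurtz and Simon [9] and Ben-Amram [1] on iterated maps, and like them it uses a machine that behaves well from every configuration. Part (b) needs a further idea, because a plain iteration always has a solution [10].

**Theorem 4.** *Let $h$ range over the piecewise linear functions that satisfy (2).*

(a) *The problem of deciding whether (1) terminates at all triples is $\Pi^0_2$-complete.*

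(b) *The problem of deciding whether (1) has a solution is $\Sigma^1_1$-complete. In fact, from a primitive recursive tree $T$ we can effectively construct an $h$ such that (1) has a solution if and only if $T$ has an infinite path, and such that every solution computes an infinite path of $T$.*

*Proof.* Termination has the form "for every triple there is a finite computation." Solvability has the form "there is a function that satisfies (1) at every triple." So the two problems lie in the stated classes, and we must prove hardness.

Consider a machine with counters $c_1,\dots,c_k$ and instructions $0,\dots,m-1$. An instruction may increase a counter, test a counter and decrease it if it is positive, simply jump, or halt. Let $\ell_1=2,\ell_2,\dots,\ell_k$ be the first $k$ primes, and let $\ell>2\ell_k$ be another prime. The state $s=mN+i$, where $N\ge1$ and $0\le i<m$, represents the configuration at instruction $i$ in which $c_j$ is the exponent of $\ell_j$ in $N$.

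Let $F$ consist of the states at halt instructions and the meaningless states $s<m$. For the other states let $\sigma(mN+i)=mN'+i'$, where $i'$ is the next instruction and $N'$ is $\ell N\ell_j$, $\ell N/\ell_j$, or $\ell N$, according as $c_j$ goes up, $c_j$ goes down, or no counter changes. Then $\sigma$ is piecewise linear and simulates the machine. Also $\sigma(s)>s$, because $N'\ge2N$.

A *loop program* is built from increments by sequencing and by loops

$$\textbf{while }c>0\textbf{ do }(\text{decrease }c;\ \text{body}),$$

where the body does not mention $c$. Every primitive recursive function can be computed by such a program [11], and we may assume that the program first clears its working counters and ends with its inputs unchanged. By induction on its structure, a loop program reaches its end even if it is started at an arbitrary instruction with arbitrary counters.

(a) Given a program $e$, let our machine repeat the following round. It tests, by a loop program, whether $e$ halts on input $n$ within $t$ steps. If so it halts, and otherwise it increases $t$. From any configuration it either halts or reaches the beginning of a round, with some values of $n$ and $t$. Hence it halts from every configuration if and only if $e$ halts on every input. Now apply Lemma 4(ii), with $\Phi=1$.

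(b) List the finite sequences as $\tau_0,\tau_1,\dots$, in a primitive recursive manner, so that each nonempty sequence comes after its parent. Let $\pi(n)$ be the index of the parent of $\tau_n$ if $\tau_n$ is a nonempty member of $T$, and let $\pi(n)=-1$ otherwise. Then $T$ has an infinite path if and only if there are natural numbers

$$n_1<n_2<\cdots\qquad\text{with}\qquad\pi(n_{j+1})=n_j\quad\text{for all }j.\tag{7}$$

Such a path can be computed from the sequence (7).

Let our machine repeat the following round forever. It sets $c_1$ to $n-1-\pi(n)$ by a loop program, executes a distinguished jump instruction $i_0$, and increases $n$. Define the piecewise linear function

$$\Phi(mN+i,\,u)=\textbf{if }i\ne i_0\textbf{ then }u\textbf{ else if }u\text{ even}\textbf{ then }3u/2\textbf{ else }N.$$

Every orbit that starts at a state $s\ge m$ eventually reaches the beginning of a round, say with $n=n_0$. It then performs rounds $n_0,n_0+1,\dots$ correctly. Let $mN_n+i_0$ be its state at the distinguished instruction of round $n$, so that the exponent of 2 in $N_n$ is $n-1-\pi(n)$. Write $u_n$ for the value of $w$ at this state. Since all other instructions leave $w$ unchanged, equation (5) on this part of the orbit amounts to

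$$u_n=\textbf{if }u_{n+1}\text{ even}\textbf{ then }\tfrac32u_{n+1}\textbf{ else }N_n.\tag{8}$$

Suppose (5) has a solution, and fix one such orbit. Call $n\ge n_0$ a *reset* if $u_{n+1}$ is odd. There are infinitely many resets, for otherwise the positive integers $u_n$ would eventually decrease forever. If $n'<n$ are consecutive resets, then

$$u_{n'+1}=(3/2)^{\,n-n'-1}N_n,$$

and this number is an odd integer. Hence $n-n'-1=n-1-\pi(n)$, that is, $\pi(n)=n'$. The resets therefore satisfy (7), and they can be computed from $w$.

Conversely, suppose (7) holds, and consider any orbit starting at a state $s\ge m$. Discard initial terms of (7) so that $n_1\ge n_0$, and put

$$u_n=(3/2)^{\,n_{j+1}-n}\,N_{n_{j+1}}\qquad\text{for }n_j<n\le n_{j+1}.$$

The exponent of 2 in $N_{n_{j+1}}$ is $n_{j+1}-n_j-1$. So $u_n$ is a positive integer, and it is odd exactly when $n=n_j+1$. Thus (8) holds for all $n>n_1$, and we have solved (5) on a tail of the orbit.

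To solve it everywhere, call two states $\ge m$ equivalent if their orbits meet. In each equivalence class choose one orbit, and solve (5) on a tail of it as above. Every other state of the class leads into this tail, so we can define $w$ there by (5), using induction on the number of steps required. Finally put $w(s)=3$ for $s<m$. Lemma 4(i) completes the proof. ∎

In particular, solvability is not equivalent to any condition on $h$ that can be expressed in first-order arithmetic, however many quantifiers are allowed.

**Corollary.** *Among the piecewise linear functions that satisfy (2), there is one for which the set of terminating triples is undecidable, and there is one for which (1) has solutions but no hyperarithmetical solution. No sound formal system with checkable proofs can certify all the terminating cases, all the solvable cases, or all the unsolvable cases.*

*Proof.* For the first statement, apply Lemma 4(ii) to a universal counter machine. For the second, apply Theorem 4(b) to Kleene's tree. The third holds because none of the three sets is recursively enumerable. ∎

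**Open Problem 2.** Does Theorem 4 remain true if congruences are forbidden, or if we require $h(x+1,y+1,z+1)=h(x,y,z)+1$? ∎

**4. The running time of TAK.** Let $g$ be the function defined by (1) with $h=z$. Let $G(p)$ count the uses of the **else** clause when $g(p)$ is expanded without remembering earlier results. The total number of calls is then $1+4G(p)$. Put $G_n=G(n,0,n+1)$. According to Knuth's account [7], on which we rely for Vardi's results, Vardi showed that $G_n$ is asymptotically less than $(3+\sqrt8\,)^n$.

Adding a constant to all arguments adds it to $g$ and leaves $G$ unchanged, so we may assume that the least coordinate is 0. Every node then has one of the forms

$$A(a,b)=(a,b,0)\quad\text{or}\quad B(a,b)=(b,0,a)\qquad(a>b>0),$$

or else it is $(x,0,z)$ with $x\ge z\ge0$ and $x>0$. Write $d=a-b$. Vardi's formula for $g$ says that the nodes $(x,0,z)$ of the last kind have value 0, and that

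$$\begin{aligned}
g\bigl(A(a,b)\bigr)&=\textbf{if }d\text{ odd}\textbf{ then }b\textbf{ else }1,\\
g\bigl(B(a,b)\bigr)&=\textbf{if }d=1<b\textbf{ then }0\textbf{ else if }d\text{ odd}\textbf{ then }1\textbf{ else }b.
\end{aligned}$$

The nodes $A(a,b)$ and $B(a,b)$ have the same children in different orders, namely $(a-1,b,0)$, $(b-1,0,a)$, and the leaf $(-1,a,b)$ of value $b$. Their outer calls are as follows.

| case | $g(a-1,b,0)$ | $g(b-1,0,a)$ | outer call of $A$ | outer call of $B$ |
|---|---|---|---|---|
| $b=1,\ d=1$ | $0$ | $2$ | $(0,2,1)$ | $(2,1,0)^*$ |
| $b=1,\ d>1$ | $1$ | $a$ | $(1,a,1)$ | $(a,1,1)^*$ |
| $b>1,\ d=1$ | $0$ | $b-1$ | $(0,b-1,b)$ | $(b-1,b,0)$ |
| $b>1,\ d>1$ odd | $1$ | $b-1$ | $(1,b-1,b)$ | $(b-1,b,1)$ |
| $b>1,\ d$ even | $b$ | $1$ | $(b,1,b)^*$ | $(1,b,b)$ |

Only the starred calls are nodes. For the last kind of node the outer call is $\bigl(g(x-1,0,z),x,0\bigr)$, which is a leaf. These observations also prove termination and Vardi's formula, by induction on $\max p-\min p$ and then on $V(p)$, provided that we treat $(2,1,0)$ before $(1,0,2)$.

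Let $H_n=1+G_n$. For the last kind of node we have $G(x,0,z)=1+G(x-1,0,z)$, so

$$G(x,0,0)=x,\qquad G(x,0,z)=x-z+H_{z-1}\quad(x\ge z\ge1).\tag{9}$$

Thus the outer call of $B(a,1)$ costs $a-1$, the outer call of $A(a,b)$ costs $H_{b-2}$ when $d$ is even and $b>1$, and all other outer calls cost nothing.

Let $\epsilon_d$ be 1 for even $d$ and 0 for odd $d$, and introduce the generating functions

$$H=\sum_{n\ge0}H_nt^n,\qquad A_d=\sum_{b\ge1}G(b+d,b,0)\,t^b,\qquad B_d=\sum_{b\ge1}G(b,0,b+d)\,t^b.$$

Then $A_0=0$, and for $d\ge1$ we have

$$A_d=\frac t{1-t}+A_{d-1}+tB_{d+1}+\epsilon_dt^2H,\qquad B_d=A_d-\epsilon_dt^2H+dt.\tag{10}$$

Let $C=\sum C_nt^n=1+tC^2$ be the generating function for the Catalan numbers. Put $r=tC$, so that $t=r(1-r)$ and $C=1/(1-r)$. Together with (9) and (10), the next theorem gives the running time at every triple.

**Theorem 5.** *We have*

$$H=\frac{1+r}{1+r-r^4}\left(\frac{(2-t)\,C}{1-t}-1\right)$$

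*and*

$$A_d=\frac{(2-t)(C^d-1)}{1-t}-dt+\frac{tH}{2+t}\Bigl((1-t-t^2)\,C^d-1+\epsilon_d\,(t+t^2)\Bigr).$$

*Proof.* Eliminating $B_{d+1}$ from (10) gives

$$A_d-A_{d-1}-tA_{d+1}=\frac t{1-t}+(d+1)t^2+(\epsilon_d-t\,\epsilon_{d+1})\,t^2H.$$

Given $H$ and $A_0=0$, this determines every coefficient $[t^b]A_d$, by induction on $b$ and then on $d$. So it suffices to check the proposed formula, which vanishes at $d=0$. The operator on the left has the following effects:

- It annihilates $C^d$.
- It sends $-(2-t)/(1-t)-dt$ to $t/(1-t)+(d+1)t^2$.
- It sends $-1+\epsilon_d(t+t^2)$ to $t(2+t)(\epsilon_d-t\,\epsilon_{d+1})$.

Hence the formula for $A_d$ holds. Since $H=1/(1-t)+B_1=1/(1-t)+A_1+t$, the case $d=1$ yields

$$H=\frac{(2-t)\,C}{1-t}-1+\frac{(1-t-t^2)\,r-t}{2+t}\,H.$$

The last fraction has numerator $r^4(2-r)$ and denominator $(2-r)(1+r)$. Solving for $H$ completes the proof. ∎

The first values are $G_1,\dots,G_6=2,5,13,37,112,353$. We also find $G(18,12,6)=[t^6]A_6=15902$, in agreement with the $63609$ calls made by Gabriel's standard benchmark.

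For every $h$, a full expansion of (1) at $p$ uses the **else** clause at least $V(p)$ times. It turns out that TAK is always within a constant factor of this minimum.

**Theorem 6.** *We have $V(p)\le G(p)\le5V(p)$ for every triple $p$. Furthermore*

$$G_n=\frac{4348}{1587}\,\frac{4^n}{\sqrt{\pi n^3}}\,\bigl(1+O(1/n)\bigr).$$

*Proof.* Let $p$ be $A(a,b)$ or $B(a,b)$. Say that $A(a',j)$ and $B(a',j)$ are on *level* $j$, and let $M_j$ count the nodes on level $j$ in the tree of $p$. Knuth's enumeration of confined lattice paths [7, §2] gives

$$M_j=\binom{d-1+2k}{k}-\binom{d-1+2k}{k-1}=[t^k]\,C^d,\qquad k=b+1-j.$$

The difference $G(p)-V(p)$ is the total cost of the outer calls of the nodes in the tree. The cost $a'-1$ at a node $B(a',1)$ is the number of nodes in its own subtree. These subtrees are disjoint and lie on level 1, so together they contribute at most $M_1$.

On each level at most half of the nodes have $a'-j$ even, because each such node has a child on the same level with $a'-j$ odd. Assume inductively that $H_k\le6C_k$ for $k<b$; this is true for $H_0=1$. Then the $A$ nodes contribute at most

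$$3\sum_{j=2}^bC_{j-2}\,[t^{\,b+1-j}]\,C^d\;\le\;3\,[t^{\,b-1}]\,C^{d+1}\;\le\;3\,[t^b]\,C^d=3M_1.$$

Here we used $C^d=C^{d-1}+tC^{d+1}$. Therefore $G(p)\le V(p)+4M_1\le5V(p)$. When $p=B(b+1,b)$ we have $M_1=C_b$ and $1+V(p)=C_0+\cdots+C_b\le2C_b$. So $H_b\le6C_b$, which continues the induction. The remaining nodes are covered by (9), since $V$ obeys the same recurrence $V(x,0,z)=1+V(x-1,0,z)$ there.

For the asymptotic formula, Theorem 5 expresses $H$ as a rational function $R(r)$. It has no pole with $|r|\le\frac12$, because $1-r$, $1-r+r^2$, and $1+r-r^4$ do not vanish there. Now $r=\frac12\bigl(1-\sqrt{1-4t}\,\bigr)$ satisfies $|r|\le\frac12$ for $|t|\le\frac14$. So the only singularity of $H$ in this disk is at $t=\frac14$, where $H$ is an analytic function of $\sqrt{1-4t}$. Darboux's lemma [8] gives

$$H_n=\frac{R'(1/2)}4\,\frac{4^n}{\sqrt{\pi n^3}}\,\bigl(1+O(1/n)\bigr).$$

At $r=\frac12$ the two factors of $R$ have values $\frac{24}{23}$ and $\frac{11}3$, and derivatives $\frac{176}{529}$ and $\frac{28}3$. Hence

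$$R'(1/2)=\frac{176}{529}\cdot\frac{11}3+\frac{24}{23}\cdot\frac{28}3=\frac{17392}{1587}.\qquad∎$$

Since $V(n,0,n+1)\sim\frac43\,4^n/\sqrt{\pi n^3}$ by [7], the ratio $G_n/V(n,0,n+1)$ tends to $1087/529\approx2.05$. Takeuchi's original function takes more than $(n/(e\ln n))^n$ steps on the same arguments when $n$ is large [7]. Changing one letter in his definition thus reduces the cost from superexponential to about twice the least that any auxiliary function could achieve.

## References

[1] Amir M. Ben-Amram, "Mortality of iterated piecewise affine functions over the integers: Decidability and complexity," *Symposium on Theoretical Aspects of Computer Science* (2013), 514–525.

[2] John H. Conway, "Unpredictable iterations," *Proceedings of the 1972 Number Theory Conference* (Boulder: University of Colorado, 1972), 49–52.

[3] John Cowles, "Knuth's generalization of McCarthy's 91 function," in *Computer-Aided Reasoning: ACL2 Case Studies* (Boston: Kluwer, 2000).

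[4] John Cowles, "Consistently adding primitive recursive definitions in ACL2," ACL2 Workshop, 2002.

[5] Richard P. Gabriel, *Performance and Evaluation of Lisp Systems* (Cambridge, Mass.: MIT Press, 1985).

[6] Tetsuya Ishiu and Masashi Kikuchi, "Notes on higher-dimensional tarai functions," arXiv:1007.0467 (2010).

[7] Donald E. Knuth, "Textbook examples of recursion," in *Artificial Intelligence and Mathematical Theory of Computation* (Boston: Academic Press, 1991), 207–229; arXiv:cs/9301113.

[8] Donald E. Knuth and Herbert S. Wilf, "A short proof of Darboux's lemma," *Applied Mathematics Letters* **2** (1989), 139–140.

[9] Stuart A. Kurtz and Janos Simon, "The undecidability of the generalized Collatz problem," *Lecture Notes in Computer Science* **4484** (2007), 542–553.

[10] Panagiotis Manolios and J Strother Moore, "Partial functions in ACL2," *Journal of Automated Reasoning* **31** (2003), 107–127.

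[11] Albert R. Meyer and Dennis M. Ritchie, "The complexity of loop programs," *Proceedings of the 22nd ACM National Conference* (1967), 465–469.

[12] Marvin L. Minsky, *Computation: Finite and Infinite Machines* (Englewood Cliffs, N.J.: Prentice-Hall, 1967).

[13] Thomas Prellberg, "On the asymptotics of Takeuchi numbers," in *Symbolic Computation, Number Theory, Special Functions, Physics and Combinatorics* (Dordrecht: Kluwer, 2001), 231–242; arXiv:math/0005008.

[14] Hartley Rogers, Jr., *Theory of Recursive Functions and Effective Computability* (New York: McGraw-Hill, 1967).

[15] Ikuo Takeuchi, "On a recursive function that does almost recursion only," memorandum, Electrical Communication Laboratory, Nippon Telephone and Telegraph Co. (1978).

[16] Ilan Vardi, "Running time of TAK," manuscript (1988), as reported in [7]; see also *Computational Recreations in Mathematica* (Redwood City, Calif.: Addison–Wesley, 1991).
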